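\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\CM}{\mathcal{M}}

\title{A Short Proof of the Arrow-Hurwicz Theorem\\
for Fisher Markets with Earning or Utility Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devanur, Jain, Mai, Vazirani and Yazdanbod generalized the Arrow-Hurwicz theorem to two linear Fisher markets: $\CM_1$, where sellers limit their earnings, and $\CM_2$, where buyers limit their utility. We give a simpler proof.
\begin{itemize}
\item Both cases start from one inequality, which says that a bundle costs at least its utility times the lowest price of a unit of utility. Each case then takes one displayed computation.
\item The same computation yields the strict inequality, for every way of breaking ties among optimal bundles, and with zero prices allowed.
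\item For $\CM_2$, the proof carries over to all homogeneous utilities, including Leontief and CES.
\end{itemize}
\end{abstract}

\section{Introduction}

A classical theorem of Arrow and Hurwicz \cite{AH} states that, in an exchange market with weak gross substitutes, the excess demand at a non-equilibrium price vector defines a hyperplane separating that vector from all equilibria. Devanur, Jain, Mai, Vazirani and Yazdanbod \cite{DJMVY} established this property for two generalizations of the linear Fisher market, one with earning limits ($\CM_1$) and one with utility limits ($\CM_2$). It is the source of their alternative convex formulations of these markets, and it is the separation oracle in their ellipsoid algorithm. The two markets are also studied in \cite{CG,BGHM,CDG}, but we know of no other proof of this property for them.

The proofs in \cite{DJMVY} pass from equilibrium prices $p$ to other prices $q$ in two phases, through an intermediate pattern of spending. For $\CM_1$, the goods are sorted into four classes that are estimated separately, and the change in spending is decomposed into transfers between pairs of goods. For $\CM_2$, each buyer is split into single-good buyers, an auxiliary lemma compares maximal with optimal spendings, and the change is again decomposed into transfers.

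In this paper, we show that these constructions can all be dropped. We never follow how a buyer's spending changes. Instead, we eliminate her demand at $q$ in the first line, keeping only the price she pays per unit of utility. The limits then enter through a single observation: since earnings rise and utilities fall with prices, the limited quantity may be evaluated at $p$ instead of at $q$. What remains is a sum of slacks in the equilibrium conditions at $q$. It is nonnegative, and if nothing was lost along the way, then $q$ is an equilibrium.

The ingredients are standard. The price of a unit of utility is the variable $\beta_i$ in the dual Eisenberg-Gale program of \cite{DJMVY}, and the idea of comparing the ratios $p_j/q_j$ also appears in their proof. Our argument for $\CM_2$ adapts the law of demand for homothetic consumers \cite[Section 4.C]{MWG} to buyers with limits. Without limits, that law also follows from the fact that excess supply is a subgradient of a convex potential \cite{CCD,GVG}. Neither route gives the theorem for $\CM_1$, where excess demand can increase with price: for one good with earning limit $2$ and one buyer with money $1$, it equals $-1/q$ at every price $q\ge 2$. The proofs below use no outside results.

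\section{Models}

There is a set $A$ of divisible goods, each with one unit and its own seller, and a set $B$ of buyers. Buyer $i$ has money $m_i>0$ and utility $u_i(z)=\sum_j u_{ij}z_j$, where the $u_{ij}\ge 0$ are not all zero. Seller $j$ has an earning limit $c_j\in(0,\infty]$, and buyer $i$ has a utility limit $d_i\in(0,\infty]$. In model $\CM_1$ every $d_i$ is infinite, and in model $\CM_2$ every $c_j$ is infinite. We read $a/0$ as $\infty$ for $a>0$.

At prices $p\ge 0$, seller $j$ supplies $s_j(p)=\min\{1,c_j/p_j\}$ units, which are worth $\min\{p_j,c_j\}$. A \emph{demand} of buyer $i$ is a bundle that maximizes her utility subject to her budget and her limit, and is the cheapest way to attain that utility. We consider only prices at which every buyer has a demand, since excess demand is otherwise undefined. Prices $p$ are an \emph{equilibrium} if there are demands $x_i$ such that $\sum_i x_{ij}\le s_j(p)$ for every $j$, with equality whenever $p_j>0$.

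The lowest price at which buyer $i$ can obtain a unit of utility is
\[
\beta_i(p)=\min_{j:\,u_{ij}>0} p_j/u_{ij}.
\]
Thus $p_j\ge\beta_i(p)u_{ij}$ for all $j$. We call $j$ a \emph{maximum bang-per-buck (MBB)} good of $i$ at $p$ when equality holds. Every bundle $z\ge0$ therefore satisfies
\begin{equation}\label{eq:cost}
p^\top z\ \ge\ \beta_i(p)\,u_i(z),
\end{equation}
with equality exactly when $z$ contains only MBB goods. Hence the most utility that $i$ can attain is $U_i(p)=\min\{d_i,\,m_i/\beta_i(p)\}$, and
\begin{equation}\label{eq:demand}
z \text{ is a demand of $i$ at } p
\quad\Longleftrightarrow\quad
u_i(z)=U_i(p)\ \text{ and }\ p^\top z=\beta_i(p)\,u_i(z).
\end{equation}

\section{Generalized Arrow-Hurwicz Theorem for Linear Utility}

Throughout this section, $p$ is an equilibrium with demands $x_i$, and $y_i$ is an arbitrary demand of buyer $i$ at prices $q$. The \emph{excess demand} at $q$ is $f_q=\sum_i y_i-s(q)$, and its value is $\Delta_q=f_q^\top q$.

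By \eqref{eq:cost} and \eqref{eq:demand}, we have $p^\top y_i\ge\beta_i(p)U_i(q)$ and $q^\top y_i=\beta_i(q)U_i(q)$. Summing over buyers,
\begin{equation}\label{eq:main}
f_q^\top p-\Delta_q\ \ge\ R:=\sum_i\bigl(\beta_i(p)-\beta_i(q)\bigr)U_i(q)-\sum_j(p_j-q_j)\,s_j(q).
\end{equation}
In each model, it suffices to show that $R\ge 0$, with equality only if $q$ is an equilibrium.

\subsection{Market $\CM_1$: Sellers have earning limits}

\begin{theorem}\label{thm:earning}
In the linear market $\CM_1$, if $p$ is an equilibrium and $q$ is not, then $f_q^\top p>\Delta_q$.
\end{theorem}

\begin{proof}
We may assume that every good is valued by some buyer.\footnote{A good that nobody values has $p_j=0$ and affects no $\beta_i$. It adds $q_js_j(q)\ge0$ to $R$. This term vanishes only if $q_j=0$, and then the good may stay unsold at $q$. So such goods can be deleted.} Then all prices are positive, because demands exist. Put
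\[
r_j=p_j/q_j,\qquad \rho_i=\beta_i(p)/\beta_i(q),\qquad b_{ij}=p_jx_{ij}.
\]
Since $p$ is an equilibrium, $\sum_j b_{ij}=m_i$ and $\sum_i b_{ij}=\min\{p_j,c_j\}$. If $b_{ij}>0$, then $p_j=\beta_i(p)u_{ij}$ while $q_j\ge\beta_i(q)u_{ij}$. So $r_j\le\rho_i$, with equality only if $j$ is an MBB good of $i$ at $q$. Using $U_i(q)=m_i/\beta_i(q)$, we get
\begin{align*}
R&=\sum_i(\rho_i-1)m_i-\sum_j(r_j-1)\min\{q_j,c_j\}\\
 &\ge\sum_i(\rho_i-1)m_i-\sum_j(r_j-1)\min\{p_j,c_j\}
 \ =\ \sum_{i,j}b_{ij}(\rho_i-r_j)\ \ge\ 0.
\end{align*}
The first inequality holds term by term, because earnings are nondecreasing in the price.

If $R=0$, the first inequality forces $\min\{q_j,c_j\}=\min\{p_j,c_j\}$ for every $j$, and the second forces $b$ to use only MBB goods at $q$. The allocation $b_{ij}/q_j$ then spends every budget on MBB goods at $q$ and sells exactly $s_j(q)$ of each good. So $q$ is an equilibrium.
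\end{proof}

\subsection{Market $\CM_2$: Buyers have utility limits}

\begin{theorem}\label{thm:utility}
In the linear market $\CM_2$, if $p$ is an equilibrium and $q$ is not, then $f_q^\top p>\Delta_q$.
\end{theorem}

\begin{proof}
Here $s_j=1$. Since $p$ is an equilibrium, $\sum_i\beta_i(p)U_i(p)=\sum_i p^\top x_i=\sum_j p_j$. Therefore
\begin{align*}
R&\ge\sum_i\bigl(\beta_i(p)-\beta_i(q)\bigr)U_i(p)-\sum_j(p_j-q_j)\\
 &=\sum_j q_j-\sum_i\beta_i(q)\,u_i(x_i)
 \ \ge\ \sum_j q_j\Bigl(1-\sum_i x_{ij}\Bigr)\ \ge\ 0.
\end{align*}
The first inequality holds term by term, because $U_i$ is a nonincreasing function of $\beta_i$. The second is \eqref{eq:cost} at prices $q$.

If $R=0$, the first two inequalities force $u_i(x_i)=U_i(p)=U_i(q)$ and $q^\top x_i=\beta_i(q)u_i(x_i)$ for every $i$. By \eqref{eq:demand}, each $x_i$ is a demand at $q$. The third forces $x$ to sell out every good with $q_j>0$. So $q$ is an equilibrium.
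\end{proof}

\section{Market $\CM_2$ with Homogeneous Utilities}

The last proof used linearity only through \eqref{eq:cost} and \eqref{eq:demand}, so it gives more than was claimed in \cite{DJMVY}. Call a utility $u_i\ge0$ \emph{homogeneous} if it is not identically zero and $u_i(tz)=t\,u_i(z)$ for all $t\ge0$. Leontief and CES utilities are examples.

\begin{theorem}\label{thm:homogeneous}
Theorem~\ref{thm:utility} remains true when the buyers have homogeneous utilities.
\end{theorem}

\begin{proof}
Define $\beta_i(p)=\inf\{p^\top z: u_i(z)=1\}$. By scaling, the infimum of the cost of utility $v$ is $\beta_i(p)v$, which gives \eqref{eq:cost}. It follows that every utility below $U_i(p)$ is attainable and none above it is. A demand thus has utility $U_i(p)$ and, being cheapest, costs $\beta_i(p)U_i(p)$. Conversely, a bundle with this utility and cost is affordable, optimal and cheapest. This gives \eqref{eq:demand}, and the proofs of \eqref{eq:main} and Theorem~\ref{thm:utility} apply unchanged.
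\end{proof}

\section{Discussion}

Strictness in Theorem~\ref{thm:earning} needs both inequalities of its proof. In \cite{DJMVY}, it is attributed to the first phase alone, but that estimate can be tight away from equilibrium. Take one buyer with money $2$ and two goods with $u_{1j}=c_j=1$, and let $p=(1,1)$ and $q=(1,2)$. The earnings sought by the sellers do not change, so the first phase gains nothing, although $q$ is not an equilibrium. The whole gap $f_q^\top p-\Delta_q=1/2$ comes from the term $\sum_{i,j} b_{ij}(\rho_i-r_j)$.

The theorem fails if both kinds of limits are present. Garg, Hoefer and Mehlhorn \cite{GHM} showed that the set of equilibria can then be non-convex. Their market with one buyer, one good, $m_1=u_{11}=2$ and $c_1=d_1=1$ is already a counterexample: $p=2$ is an equilibrium, and at $q=4$ we have $f_q=1/4$, so $f_qp<\Delta_q$.

Finally, the authors of \cite{DJMVY} ask whether their theorem extends to utilities with weak gross substitutability. Theorem~\ref{thm:homogeneous} answers this for homogeneous utilities in $\CM_2$. We leave the non-homogeneous case, and nonlinear utilities in $\CM_1$, open.

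\end{document}
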